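\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rational subalgebras of lattice VOAs]
{Rational subalgebras of bounded index in lattice vertex operator algebras}
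\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive definite even lattice of rank $n$, and let $U$ be a strongly rational
conformal subalgebra of $V_L$ of index at most $N$. We prove that there is a constant
$m=m(n,N)$ such that $U=W^G$ for a finite group $G$ and a subalgebra $W\subset V_L$ containing
every current orthogonal to the vectors of $L$ of norm at most $m$. In particular, if the minimum
norm of $L$ exceeds $m$, then these subalgebras $U$ are exactly the orbifold models $V_K^G$ of
sublattices $K\subset L$ with $|L/K||G|\le N$.
\end{abstract}

\maketitle

\section{Introduction}

The vertex operator algebra (VOA) $V_L$ of a positive definite even lattice $L$ has a standard
supply of subalgebras: take a sublattice $K$ of finite index, and then the fixed points of a
finite group $G\subset\Aut(V_K)$. The orbifold model $V_K^G$ is strongly rational
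(\cite{CM} for solvable $G$, \cite{Riesen} in general), and its index in $V_L$ is $|L/K||G|$.
For cyclic $G$, its quantum dimensions and simple currents were studied in \cite{ALY} and
\cite{Lam}.

Not every rational subalgebra arises in this way. The level one affine VOA of type $G_2F_4$ has
index $(5+\sqrt5)/2$ in $V_{E_8}$. The Haagerup VOAs, obtained recently in work of Huang, Riesen,
Jiao, Dong--Jiao--Xu and Arhancet (see \cite{Arh1,Arh2} and references therein), include a
subalgebra of index $(13+3\sqrt{13})/2$ in $V_{E_6\oplus A_2}$. Neither index is an integer.
We call a strongly rational conformal subalgebra of $V_L$ \emph{exotic} if it is not of the form
$V_K^G$.

In this paper, we show that exotic subalgebras of bounded index come only from short vectors.
For all $n$ and $N$ there is a number $m=m(n,N)$ with the following property. If $L$ has rank $n$
and $U\subset V_L$ is a strongly rational conformal subalgebra of index at most $N$, then
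\[
U=W^G,\qquad U\subset W\subset V_L,
\]
where $G$ is finite and $W$ contains $h(-1)\1$ for every $h$ orthogonal to all vectors of $L$ of
norm at most $m$ (Theorem \ref{main}). When the minimum norm of $L$ exceeds $m$, it follows that
$U=V_K^G$. This classifies the subalgebras of index at most $N$ in such lattice VOAs of any rank
(Theorem \ref{classification}). No unitarity, positivity of conformal weights or group action is
assumed for $U$.

The proof has three steps. First, a centralizer in the category of $U$-modules gives the group $G$
and the extension $W$, and we bound the dimensions of all irreducible $W$-modules in terms of $N$.
Second, Galois symmetry shows that $W$ has simple currents inside the modules $V_{L+r\lambda}$,
$\lambda\in L^\circ$, for a bounded integer $r$. It also shows that a bounded power of the twist
is a quadratic form on $L^\circ/L$. Third, a suitable modular transformation then acts on the
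characters of these simple currents by a Gauss sum. This makes the characters continuous at
$\lambda=0$, uniformly in $L$ and $W$. Hence the simple currents attached to short vectors of
$L^\circ$ contain vectors $e^{\pm\kappa}$, whose operator product puts $\kappa(-1)\1$ in $W$.

Our motivation is the converse problem in quantum Galois theory. The theory of \cite{DM} starts
from a group and describes subalgebras, and one would like to know when a given subalgebra comes
from a group. This question is basic to the generalized orbifold constructions of \cite{MR}. In
rank one it is answered, with no bound on the index, by the classification at central charge one
\cite{GR,Xu}; see \cite{DG} for earlier work. We know of no previous classification in higher
rank. Our constant $m$ is computable but very large, and we do not prove that it can be chosen
independently of $N$.

The second step uses the Galois symmetry of \cite{CG,DLN}. Bounding a root of unity by the size of
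its Galois orbit is familiar from the proof of rank finiteness \cite{BNRW}, and Galois symmetry
was applied in \cite{Gannon23} to the opposite problem of extending affine VOAs of large level.

The sections are arranged as follows. Section \ref{S2} collects the results on modular data and
conformal extensions that we need. In Section \ref{S3}, we construct $W$ and $G$. Section
\ref{S4} treats subalgebras whose modules have bounded dimensions: the simple currents are
constructed in Section \ref{S4.2}, and the twists are studied in Section \ref{S4.3}. In Section
\ref{S5.1}, we recover the currents from characters. The main theorems are proved in Section
\ref{S5.2}.

\section{Preliminaries}\label{S2}

In this section, we fix notation and state the known results used below. A VOA is \emph{strongly
rational} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type. A subalgebra is
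\emph{conformal} if it has the same Virasoro vector. For fusion categories we refer to
\cite{EGNO}. We write $\Irr$ for the set of classes of simple objects and $d_X$ for the
Frobenius--Perron dimension of $X$.

\subsection{Modular data}\label{S2.1}

Let $U$ be strongly rational of central charge $c$. For $X\in\Irr(U)$, let $\rho(X)$ be the lowest
conformal weight, $\theta_X=e^{2\pi\ii\rho(X)}$ the twist, and
$Z_X(\tau)=\mathrm{tr}_X\,e^{2\pi\ii\tau(L_0-c/24)}$ the character. As a matrix index, $U$ is
denoted by $0$.

\begin{theorem}\label{modular}
Let $U$ be a strongly rational VOA.
\begin{enumerate}
\item[(1)] {\rm(\cite{Zhu,DLM})} The weights $\rho(X)$ are rational. The one-point trace functions
of the irreducible modules are linearly independent and span a representation of $SL_2(\Z)$. In
particular, $Z_X(-1/\tau)=\sum_YS_{X,Y}Z_Y(\tau)$ for a matrix $S$.
\item[(2)] {\rm(\cite{Huang,DLN})} $\Rep(U)$ is a modular tensor category with twist $\theta$ and
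normalized $S$-matrix $S$. Thus $S$ is symmetric and unitary, $S^2$ is the duality permutation,
the characters of the fusion ring are the maps $X\mapsto S_{X,Y}/S_{0,Y}$, and
\[
N_{X,Y}^{Z}=\sum_{P}S_{X,P}S_{Y,P}S_{Z^*,P}/S_{0,P}.
\]
\item[(3)] {\rm(\cite{CG,DLN})} For every sufficiently divisible $f$, the entries of $S$ and the
twists lie in $\Q(e^{2\pi\ii/f})$. Let $\sigma_\ell$ be the automorphism of this field given by
$\ell\in(\Z/f\Z)^\times$. There are an action $X\mapsto\ell X$ of $(\Z/f\Z)^\times$ on $\Irr(U)$
commuting with duality, and signs $\epsilon_\ell(X)$, such that
\[
\sigma_\ell(S_{X,Y})=\epsilon_\ell(X)S_{\ell X,Y},\qquad
\theta_{\ell X}/\theta_{\ell U}=\theta_X^{\ell^2}.
\]
\end{enumerate}
\end{theorem}

\subsection{Subalgebras of lattice VOAs}\label{S2.2}

Let $L$ be a positive definite even lattice of rank $n$, with dual lattice $L^\circ$. The norm of
a vector $v$ is $\la v,v\ra=|v|^2$. Set
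\[
A=L^\circ/L,\qquad q(\lambda)=e^{\pi\ii\la\lambda,\lambda\ra},\qquad
b(\lambda,\mu)=e^{2\pi\ii\la\lambda,\mu\ra}.
\]
We use the same letter for a vector of $L^\circ$ and its class in $A$. Since $A$ is generated by
$n$ elements, the kernel and the cokernel of multiplication by $k\geq1$ on $A$ have order at most
$k^n$.

Write $V=V_L$ and $V^\lambda=V_{L+\lambda}$. The modules $V^\lambda$, $\lambda\in A$, are the
irreducible $V$-modules. Their fusion is addition in $A$, and their $S$-matrix is
$|A|^{-1/2}\overline{b(\lambda,\mu)}$ (see \cite{Dong,DL}).

From now on, $U$ is a strongly rational conformal subalgebra of $V$, and $\boxtimes$ applied to
modules is the fusion product over $U$. Each $V^\lambda$ is a finite sum of irreducible
$U$-modules, with multiplicities $[V^\lambda:X]$. Restricting the trace functions of $V$ to $U$
and using their linear independence over $U$, we obtain
\begin{equation}\label{branch}
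\sum_X[V^\lambda:X]\,S_{X,Y}=|A|^{-1/2}\sum_{\mu\in A}\overline{b(\lambda,\mu)}\,[V^\mu:Y].
\end{equation}

The next proof uses the usual comparison between the module of least weight and the positive
column of $S$ (cf.\ \cite{Gannon03}).

\begin{lemma}\label{positive}
For every $X\in\Irr(U)$, we have $S_{0,X}>0$ and $d_X=S_{0,X}/S_{0,0}$.
\end{lemma}

\begin{proof}
Let $\rho_{\min}\le0$ be the least of the $\rho(X)$. Let $w_X$ be the dimension of the top level
of $X$ if $\rho(X)=\rho_{\min}$, and $0$ otherwise. Then
\[
(Sw)_X=\lim_{y\to0^+}e^{2\pi(\rho_{\min}-n/24)/y}Z_X(\ii y)\ge0,
\]
and $Sw\ne0$. Choose $O\in\Irr(U)$ with $d_X=S_{X,O}/S_{0,O}$ for all $X$. We have
\[
0<\sum_Xd_X(Sw)_X=w_{O^*}/S_{0,O}.
\]
Hence $\rho(O)=\rho_{\min}$ and $S_{X,O}>0$ for all $X$. Summing \eqref{branch} over $\lambda$
with $Y=O$ gives $[V:O]>0$. A submodule of $V$ of lowest weight at most $0$ contains $\1$, so
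$O\cong U$.
\end{proof}

The \emph{index} $[V:U]$ is the dimension $d_V$ of $V$ in $\Rep(U)$. It equals the quantum
dimension of $V$ over $U$ under the usual positivity assumption on conformal weights \cite{DJX}.
To distinguish it from the multiplicities above, we denote it by $N_0$.

By Lemma \ref{positive}, categorical and Frobenius--Perron dimensions agree in $\Rep(U)$. We use
the following facts on extensions \cite{KO,HKL,CKM,McRae}. Simple conformal extensions of $U$ of
CFT type correspond to connected \'etale algebras with trivial twist in $\Rep(U)$. Such an
extension is strongly rational, and its modules are the local modules of the algebra.

Let $(\cC,\otimes)$ be the fusion category of all modules, local or not, for the algebra $V$ in
$\Rep(U)$. It contains the objects $V^\lambda$, and its unit is $V^0$. Let
$\alpha:\Rep(U)\to\cC$ be the tensor functor $X\mapsto V\boxtimes X$.

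\begin{theorem}[{\cite{KO}, \cite[Section 3]{DMNO}}]\label{center}
The following assertions hold.
\begin{enumerate}
\item[(1)] $\Hom_\cC(\alpha(X),Y)\cong\Hom_U(X,Y)$, and an object $Y\in\cC$ has dimension
$N_0d_Y$ as a $U$-module.
\item[(2)] $\cC$ has dimension $N_0|A|$, and $\Rep(U)$ has dimension $S_{0,0}^{-2}=N_0^2|A|$.
\item[(3)] The center $\cZ(\cC)$ is braided equivalent to the Deligne product of $\Rep(U)$ and
$\Rep(V)^{\mathrm{rev}}$. The forgetful functor sends the pair $(X,V^\mu)$ to
$\alpha(X)\otimes V^\mu$.
\end{enumerate}
\end{theorem}

In particular, each $V^\mu$ commutes with every object of $\cC$ up to isomorphism.

\section{Extensions by finite groups and dimensions of modules}\label{S3}

In this section, we write $U$ as an orbifold model of a subalgebra whose irreducible modules have
bounded dimensions. We fix an integer $N\ge N_0$.

\subsection{Orbits of the discriminant group}\label{S3.1}

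The group $A$ acts on $\Irr(\cC)$ by $Y\mapsto V^\mu\otimes Y$. For a subset
$\cS\subset\Irr(\cC)$ containing the unit, let $\cS_k$ be the set of simple summands of products
of $k$ members of $\cS$. These sets increase with $k$.

\begin{lemma}\label{orbits}
The group $A$ has at most $N$ orbits on $\Irr(\cC)$. For $\cS$ as above, every member of any
$\cS_k$ is of the form $V^\mu\otimes Y$ with $\mu\in A$ and $Y\in\cS_N$.
\end{lemma}

\begin{proof}
If $\mu$ fixes $Y$, then $V^\mu$ is a summand of $Y\otimes Y^*$. Hence the stabilizer of $Y$ has
order at most $d_Y^2$, and each orbit contributes at least $|A|$ to the dimension $N_0|A|$ of
$\cC$. This proves the first assertion.

The sets $A\cdot\cS_k$ form an increasing sequence of unions of orbits. Since $V^\mu$ commutes
with all objects, the sequence is constant once two consecutive terms agree. Thus it is constant
for $k\ge N$.
\end{proof}

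\subsection{The extension $W$}\label{S3.2}

\begin{proposition}\label{extension}
There are a strongly rational subalgebra $W$ with $U\subset W\subset V$ and a finite group
$G\subset\Aut(W)$ such that $U=W^G$ and every irreducible $W$-module has dimension at most
$N^{N+1}$. The index of $W$ in $V$ is $N_0/|G|$.
\end{proposition}

\begin{proof}
Let $\cB\subset\Rep(U)$ be the fusion subcategory generated by the $U$-modules $V^\lambda$,
$\lambda\in A$, and let $\cE$ be its centralizer. For $Y\in\Irr(\cE)$ and $X\in\Irr(\cB)$, we have
$S_{X,Y}=d_XS_{0,Y}$. The left side of \eqref{branch} is therefore
$N_0S_{0,Y}=|A|^{-1/2}d_Y$ for every $\lambda$. Summing over $\lambda$, we see that $Y$ occurs in
$V$ with multiplicity $d_Y$.

It follows that $\cE\subset\cB$, so $\cE$ is symmetric, and that the twist is trivial on $\cE$.
Since dimensions are positive, Deligne's theorem gives $\cE\cong\Rep(G)$ for a finite group $G$
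(see \cite[Section 9.9]{EGNO}).

Let $W$ be the sum of all $U$-submodules of $V$ lying in $\cE$. It is a subalgebra, since $\cE$ is
closed under fusion. The invariant form of $V$ is nondegenerate on $W$, since $\cE$ is closed
under duality. Thus $W$ is a connected \'etale algebra in $\Rep(G)$ of dimension
$\sum_Yd_Y^2=|G|$. Every connected \'etale algebra in $\Rep(G)$ is the function algebra of a
transitive $G$-set \cite[Section 2]{KO}, so $W$ is the function algebra of $G$. Consequently $G$
acts on the VOA $W$ with $W^G=U$, and $W$ has index $N_0/|G|$ in $V$.

Next we bound the dimensions in $\cB$. Let $\cS$ be the set of simple summands of the objects
$\alpha(V^\lambda)$. It contains the unit, and its members have dimension at most $N$. By Lemma
\ref{orbits}, every member of every $\cS_k$ has dimension at most $N^N$. Let $X\in\Irr(\cB)$. A
simple summand $Y$ of $\alpha(X)$ lies in some $\cS_k$, and $X$ is a $U$-submodule of $Y$. Hence
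$d_X\le N^{N+1}$.

Finally, let $P$ be an irreducible $W$-module and $X\subset P$ an irreducible $U$-submodule. For
$Y\in\Irr(\cE)$, the $W$-module $Y\boxtimes W$ is a sum of copies of $W$, so the $U$-module
$Y\boxtimes P$ is a sum of copies of $P$. The twist on $Y\boxtimes X$ is therefore the scalar
$\theta_X=\theta_X\theta_Y$, and $X$ centralizes $\cE$. By the double centralizer theorem
\cite[Section 8.21]{EGNO}, $X\in\cB$. As $P$ is a quotient of $W\boxtimes X$, its dimension in
$\Rep(W)$ is at most $d_X\le N^{N+1}$.
\end{proof}

\section{Simple currents of subalgebras}\label{S4}

In this section and in Section \ref{S5.1}, we assume that
\begin{equation}\label{hyp}
N_0\le N\qquad\text{and}\qquad d_X\le B\quad\text{for all }X\in\Irr(U).
\end{equation}
The results will be applied with $W$ in place of $U$. A quantity is called \emph{bounded} if it
has an upper bound depending only on $n$, $N$ and $B$. Every simple object of $\cC$ is a summand
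of some $\alpha(X)$ with $X$ irreducible, so it also has dimension at most $B$.

\subsection{Galois symmetry}\label{S4.1}

Take $f$ as in Theorem \ref{modular} (3) and divisible by $8|A|$. Then $\sqrt{|A|}$ and the values
of $q$ also lie in $\Q(e^{2\pi\ii/f})$. Let $\Gamma\subset(\Z/f\Z)^\times$ be the stabilizer of
$U\in\Irr(U)$.

\begin{lemma}\label{galois}
The subgroup $\Gamma$ has index at most $N$. For $\ell\in\Gamma$, the permutation
$X\mapsto\ell X$ is an automorphism of the fusion ring of $U$. It sends the class of $V^\lambda$
to that of $V^{\ell\lambda}$, and $\theta_{\ell X}=\theta_X^{\ell^2}$.
\end{lemma}

\begin{proof}
For any $\ell\in(\Z/f\Z)^\times$, applying $\sigma_\ell$ to \eqref{branch} gives
\[
\sum_X[V^\lambda:X]\,\epsilon_\ell(X)S_{\ell X,Y}=\pm\sum_X[V^{\ell\lambda}:X]\,S_{X,Y},
\]
with a sign independent of $Y$. Since $S$ is invertible and multiplicities are nonnegative,
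$[V^{\ell\lambda}:\ell X]=[V^\lambda:X]$. In particular, every $\ell U$ occurs in $V$. There are
at most $N$ such modules, which bounds the index of $\Gamma$.

Let $\ell\in\Gamma$. Applying $\sigma_\ell$ to $S_{0,X}=S_{X,0}$ gives
$\epsilon_\ell(U)S_{0,X}=\epsilon_\ell(X)S_{\ell X,0}$. By Lemma \ref{positive}, $\epsilon_\ell$
is constant. Applying $\sigma_\ell$ to the Verlinde formula now gives
$N_{X,Y}^Z=N_{\ell X,\ell Y}^{\ell Z}$. The formula for the twists is part of Theorem
\ref{modular} (3).
\end{proof}

\subsection{A construction of simple currents}\label{S4.2}

Let $\cS$ now be the set of simple summands of the objects $Y\otimes Y^*$, $Y\in\Irr(\cC)$. It
contains the unit and is closed under duality. Set
\[
H_k=\{\mu\in A\mid V^\mu\in\cS_k\},\qquad H=\bigcup_kH_k.
\]
Thus $H$ is the subgroup of those $\mu$ for which $V^\mu$ lies in the adjoint subcategory of
$\cC$.

\begin{lemma}\label{stable}
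Each $H_k$ is stable under multiplication by $\Gamma$, and $|H_k|\le(NB^2)^k$.
\end{lemma}

\begin{proof}
Let $I:\cC\to\cZ(\cC)$ be the adjoint of the forgetful functor. The multiplicity of the pair
$(X,V^{-\lambda})$ in $I(V^0)$ is
\[
\dim\Hom_\cC(\alpha(X)\otimes V^{-\lambda},V^0)=[V^\lambda:X].
\]
On the other hand, the underlying object of $I(V^0)$ is $\bigoplus_YY\otimes Y^*$
\cite[Section 9.2]{EGNO}. Therefore
\[
\bigoplus_{\lambda\in A}\alpha(V^\lambda)\otimes V^{-\lambda}
\cong\bigoplus_{Y\in\Irr(\cC)}Y\otimes Y^*.
\]
By Theorem \ref{center} (1), it follows that $\mu\in H_k$ if and only if
\[
\Hom_U\bigl(V^{\lambda_1}\boxtimes\cdots\boxtimes V^{\lambda_k},\,
V^{\mu+\lambda_1+\cdots+\lambda_k}\bigr)\ne0
\]
for some $\lambda_1,\dots,\lambda_k\in A$. This condition is $\Gamma$-invariant by Lemma
\ref{galois}.

The object $Y\otimes Y^*$ depends only on the $A$-orbit of $Y$. Hence the direct sum of the
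members of $\cS$ has dimension at most $NB^2$. Its $k$-th tensor power has at most $(NB^2)^k$
simple summands.
\end{proof}

\begin{lemma}\label{exponent}
The exponent of $H$ is bounded.
\end{lemma}

\begin{proof}
Let $H'$ be the subgroup generated by $H_{2N+1}$. Take $Y\in\cS_N$ and $Z\in\cS$. By Lemma
\ref{orbits}, a simple summand of $Y\otimes Z$ has the form $V^\nu\otimes Y'$ with $Y'\in\cS_N$.
Then $V^\nu$ is a summand of $Y\otimes Z\otimes Y'^*$, so $\nu\in H_{2N+1}$. By induction on $k$,
every member of $\cS_k$ is $V^\mu\otimes Y$ with $\mu\in H'$ and $Y\in\cS_N$. If this member is
$V^\kappa$, then $\kappa-\mu\in H_N\subset H'$. Hence $H=H'$.

An element of $A$ of order $s$ has a $\Gamma$-orbit of size at least $\varphi(s)/N$, where
$\varphi$ is Euler's function. For an element of $H_{2N+1}$, Lemma \ref{stable} thus gives
$\varphi(s)\le N(NB^2)^{2N+1}$. So the abelian group $H$ is generated by elements of bounded
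order.
\end{proof}

\begin{proposition}\label{currents}
There are a bounded integer $r\ge1$ and simple currents $J_\lambda\in\Irr(U)$, $\lambda\in A$,
such that
\[
J_\lambda\boxtimes J_\mu\cong J_{\lambda+\mu},\qquad\alpha(J_\lambda)\cong V^{r\lambda}.
\]
In particular, $J_\lambda$ is a $U$-submodule of $V^{r\lambda}$, and its twist is $q(r\lambda)$.
\end{proposition}

\begin{proof}
Let $\deg:\Irr(\cC)\to\Delta$ be the universal grading of $\cC$ \cite{GN}. It is surjective, and
its trivial component is the adjoint subcategory. The map $\mu\mapsto\deg V^\mu$ identifies $A/H$
with a central subgroup of $\Delta$. By Lemma \ref{orbits}, the index $j$ of this subgroup is at
most $N$. The transfer to a central subgroup of index $j$ is $x\mapsto x^j$. Hence
$x\mapsto x^{N!}$ is a homomorphism $\Delta\to A/H$.

Let $h$ be the exponent of $H$ and set $r=hN!$. For $\lambda\in A$, the formula
$\psi_\lambda(x)=b(h\lambda,x^{N!})$ defines a character of $\Delta$, and
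\[
\psi_\lambda\psi_\mu=\psi_{\lambda+\mu},\qquad\psi_\lambda(\deg V^\mu)=b(r\lambda,\mu).
\]
Give the unit of $\cC$ the half-braiding that acts on a simple object $Y$ by the scalar
$\psi_\lambda(\deg Y)$. This defines a homomorphism from $A$ to the group of invertible objects
of $\cZ(\cC)$. By Theorem \ref{center} (3), the image of $\lambda$ is a pair
$(J_\lambda,V^{-\nu})$, where $J_\lambda$ is invertible and $\alpha(J_\lambda)\cong V^\nu$.

The double braiding of this object with $(U,V^\mu)$ is $\psi_\lambda(\deg V^\mu)$ by construction.
Computed in $\Rep(V)^{\mathrm{rev}}$, it is $b(-\nu,\mu)^{-1}=b(\nu,\mu)$. Since $b$ is
nondegenerate, $\nu=r\lambda$.
\end{proof}

\subsection{Twists of irreducible modules}\label{S4.3}

For $X\in\Irr(U)$, the double braiding of $J_\lambda$ with $X$ is a scalar, and it is
multiplicative in $\lambda$. Hence there is a unique $p(X)\in A$ such that
\begin{equation}\label{charge}
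\theta_{J_\lambda\boxtimes X}=q(r\lambda)\,b(\lambda,p(X))\,\theta_X,\qquad
S_{J_\lambda,X}=\overline{b(\lambda,p(X))}\,S_{0,X}
\end{equation}
for all $\lambda\in A$.

\begin{proposition}\label{twist}
There is a bounded integer $e\ge1$ such that $\theta_X^{er^2}=q(p(X))^e$ for all $X\in\Irr(U)$.
\end{proposition}

\begin{proof}
Set $\xi(X)=\theta_X^{r^2}/q(p(X))$. The first equation of \eqref{charge} gives
$p(J_\lambda\boxtimes X)=p(X)+r^2\lambda$, and then $\xi(J_\lambda\boxtimes X)=\xi(X)$.

For $a\in A$, the second equation of \eqref{charge} and the unitarity of $S$ give
\[
\sum_{p(X)=a}S_{0,X}^2
=\frac1{|A|}\sum_{\lambda\in A}b(\lambda,a)\sum_XS_{0,X}S_{J_\lambda,X}
=\frac1{|A|}\sum_{J_\lambda\cong U}b(\lambda,a)\le\frac{r^n}{|A|},
\]
since $J_\lambda\cong U$ forces $r\lambda=0$. Each term on the left is at least
$S_{0,0}^2\ge1/(N^2|A|)$. Thus each fiber of $p$ has at most $N^2r^n$ elements. As
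$|A/r^2A|\le r^{2n}$, the function $\xi$ takes at most $N^2r^{3n}$ values.

Let $\ell\in\Gamma$. Applying $\sigma_\ell$ to $S_{X,J_\lambda}/S_{X,0}$ shows that
$p(\ell X)=\ell p(X)$. By Lemma \ref{galois}, $\xi(\ell X)=\xi(X)^{\ell^2}$. If $\xi(X)$ has order
$s$, it follows that $(\Z/s\Z)^\times$ contains at most $N^3r^{3n}$ squares. The number of squares
in $(\Z/s\Z)^\times$ tends to infinity with $s$, so $s$ is bounded. Take $e$ to be the least
common multiple of the orders of the $\xi(X)$.
\end{proof}

\section{A classification of subalgebras of bounded index}\label{S5}

In this section, we show that a subalgebra satisfying \eqref{hyp} contains the currents of all
sufficiently short vectors of $L^\circ$. The main theorems follow by applying this to $W$.

\subsection{Characters of the simple currents}\label{S5.1}

We begin with estimates that are uniform in $L$.

\begin{lemma}\label{theta}
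There are constants $C_n(y)$, $y>0$, and $t=t(n)\ge1$ such that the following hold for every
positive definite even lattice $L$ of rank $n$.
\begin{enumerate}
\item[(1)] $\sum_{v\in L+x}e^{-\pi y|v|^2}\le C_n(y)$ for all $x\in\R\otimes_\Z L$.
\item[(2)] $\sum_{\nu\in L^\circ}e^{-\pi y|\nu|^2}\le|A|^{1/2}y^{-n/2}C_n(1/y)$.
\item[(3)] Let $\kappa\in L^\circ$ with $|\kappa|\le1/3$. If $P\subset V^\kappa$ is an
$L_0$-graded subspace not containing $e^\kappa$, then $e^{-\pi nt/12}Z_P(\ii t)\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct points of $L+x$ are at distance at least $\sqrt2$. Comparing volumes, a ball of radius
$R$ contains at most $(1+\sqrt2R)^n$ of them. This gives (1), and (2) follows by Poisson
summation.

In (3), the vector $e^\kappa$ spans the top level of $V^\kappa$. Since $\sqrt2-1/3>1$, all other
weights of $V^\kappa$ are at least $1/2$. Hence for $t\ge1$,
\[
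e^{-\pi nt/12}Z_P(\ii t)\le e^{-\pi(t-1)}\,C_n(1)\prod_{j\ge1}(1-e^{-2\pi j})^{-n}.
\]
The right side is at most $1/2$ when $t$ is large in terms of $n$.
\end{proof}

Fix this $t$, take $r$ and $e$ from Section \ref{S4}, and set
\[
M=er^2,\qquad F(\lambda,\tau)=Z_{J_\lambda}(\tau).
\]

\begin{lemma}\label{continuity}
There is a bounded constant $C$ such that, for all $\beta\in L^\circ$ with $|\beta|\le1$,
\[
|F(er\beta,\ii t)-Z_U(\ii t)|\le C|\beta|.
\]
\end{lemma}

\begin{proof}
For $a\in A$, set $\Phi(a,\tau)=\sum_{p(X)=a}S_{0,X}Z_X(\tau)$. By \eqref{charge} and Proposition
\ref{twist},
\[
F(\lambda,-1/\tau)=\sum_{a\in A}\overline{b(\lambda,a)}\,\Phi(a,\tau),\qquad
\Phi(a,\tau+M)=\zeta\,q(a)^e\,\Phi(a,\tau),
\]
where $\zeta=\exp(-2\pi\ii Mn/24)$. Fourier inversion on $A$ gives
\begin{equation}\label{gauss}
F\Bigl(\lambda,\frac{-1}{\tau+M}\Bigr)=\zeta\sum_{\mu\in A}g(\lambda-\mu)\,F(\mu,-1/\tau),
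\end{equation}
where
\[
g(\nu)=\frac1{|A|}\sum_{a\in A}q(a)^e\,\overline{b(\nu,a)}.
\]
This Gauss sum satisfies
\begin{equation}\label{gaussprop}
|g(\nu)|^2\le\frac{|\{s\in A\mid es=0\}|}{|A|},\qquad
g(\nu+e\gamma)=g(\nu)\,q(\gamma)^{-e}\,\overline{b(\nu,\gamma)}.
\end{equation}
For the first formula, expand $|g(\nu)|^2$ as a sum over pairs $(a+s,a)$; the sum over $a$
vanishes unless $es=0$. For the second, replace $a$ by $a+\gamma$. In particular,
$|g(\nu)|\le C_1|A|^{-1/2}$ with $C_1$ bounded.

Take $\tau=\ii/t-M$. Then $-1/(\tau+M)=\ii t$, and $-1/\tau$ has imaginary part
$y=t/(1+M^2t^2)$. Since $J_\mu\subset V^{r\mu}$,
\begin{equation}\label{dominate}
|F(\mu,-1/\tau)|\le\eta(\ii y)^{-n}\sum_{\nu\in L+r\mu}\exp(-\pi y|\nu|^2),
\end{equation}
where $\eta$ is the Dedekind eta function. By \eqref{gaussprop} with $\gamma=r\beta$,
\[
g(er\beta-\mu)=g(-\mu)\exp\bigl(-\pi\ii M|\beta|^2+2\pi\ii\la\nu,\beta\ra\bigr)
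\]
for \emph{every} $\nu\in L+r\mu$. Hence, for every such $\nu$,
\[
|g(er\beta-\mu)-g(-\mu)|\le C_1|A|^{-1/2}(\pi M+2\pi|\nu|)\,|\beta|.
\]
Subtract \eqref{gauss} at $\lambda=0$ from \eqref{gauss} at $\lambda=er\beta$, and apply this
bound separately to each term of \eqref{dominate}. Each $\nu\in L^\circ$ occurs for at most $r^n$
values of $\mu$. Therefore
\[
|F(er\beta,\ii t)-Z_U(\ii t)|\le
\frac{C_1r^n\,|\beta|}{\eta(\ii y)^n\,|A|^{1/2}}
\sum_{\nu\in L^\circ}(\pi M+2\pi|\nu|)\exp(-\pi y|\nu|^2).
\]
The integer $M$ is bounded, so $y$ lies in a finite set depending only on $n$, $N$ and $B$. Thus
$(\pi M+2\pi|\nu|)\exp(-\pi y|\nu|^2/2)$ is bounded. By Lemma \ref{theta} (2) at $y/2$, the last
sum is at most a bounded multiple of $|A|^{1/2}$, which cancels the denominator.
\end{proof}

\begin{theorem}\label{short}
There is $\varepsilon=\varepsilon(n,N,B)>0$ such that, if $U$ satisfies \eqref{hyp}, then
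$\beta(-1)\1\in U$ for every $\beta\in L^\circ$ with $|\beta|<\varepsilon$.
\end{theorem}

\begin{proof}
Since $M$ and $C$ are bounded, we can choose $\varepsilon$, depending only on $n$, $N$ and $B$,
with $M\varepsilon\le1/3$ and $C\varepsilon<1/2$. Let $|\beta|<\varepsilon$ and set
$\kappa=M\beta$. The simple currents $J^\pm=J_{\pm er\beta}$ are $U$-submodules of
$V^{\pm\kappa}$. The vacuum gives $e^{-\pi nt/12}Z_U(\ii t)\ge1$, so Lemma \ref{continuity} gives
\[
e^{-\pi nt/12}Z_{J^\pm}(\ii t)>1/2.
\]
By Lemma \ref{theta} (3), $e^{\pm\kappa}\in J^\pm$.

There is an intertwining operator $\mathcal Y$ of $V$-modules of type
$\binom{V}{V^\kappa\;V^{-\kappa}}$ with
\[
\mathcal Y(e^\kappa,z)e^{-\kappa}=z^{-|\kappa|^2}\bigl(\1+\kappa(-1)\1\,z+\cdots\bigr)
\]
(see \cite{DL}). Its restriction to $J^+\otimes J^-$ is an intertwining operator of $U$-modules,
so it factors through $J^+\boxtimes J^-\cong U$. Since $V_0=\C\1$, the only submodule of $V$
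isomorphic to $U$ is $U$ itself. Hence $\kappa(-1)\1\in U$.
\end{proof}

\subsection{Subalgebras as orbifold models}\label{S5.2}

We now drop the assumption on the dimensions of the irreducible $U$-modules.

\begin{theorem}\label{main}
For all positive integers $n$ and $N$, there is a number $m=m(n,N)$ with the following property.
Let $L$ be a positive definite even lattice of rank $n$, and let $U\subset V_L$ be a strongly
rational conformal subalgebra of index at most $N$. Then there are a strongly rational subalgebra
$W$ with $U\subset W\subset V_L$ and a finite group $G\subset\Aut(W)$ such that
\begin{enumerate}
\item[(1)] $U=W^G$;
\item[(2)] $h(-1)\1\in W$ for every $h\in\C\otimes_\Z L$ orthogonal to all vectors of $L$ of norm
at most $m$.
\end{enumerate}
If $U$ has a group-like fusion, that is, if all its irreducible modules are simple currents, then
one can take $W=U$.
\end{theorem}

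\begin{proof}
Take $W$ and $G$ from Proposition \ref{extension}, or take $W=U$ and $G=1$ if $U$ has a group-like
fusion. In both cases $W$ satisfies \eqref{hyp} with $B=N^{N+1}$. Let
$\varepsilon=\varepsilon(n,N,N^{N+1})$ be as in Theorem \ref{short}, and set
\[
m=n^2(2n)^{2n}/\varepsilon^2.
\]

Let $\delta_1\le\cdots\le\delta_n$ be the successive minima of $L^\circ$, measured by length. For
some $s=\varepsilon/(2n)^j$ with $0\le j\le n$, the interval $[s/(2n),s)$ contains none of them.
Let $E$ be the real span of the vectors of $L^\circ$ of length less than $s/(2n)$, and let
$k=\dim E$. By Theorem \ref{short}, $h(-1)\1\in W$ for all $h\in E$. If $k=n$, this proves (2).

Suppose $k<n$, so that $\delta_{k+1}\ge s$. By the transference theorem
\cite[Theorem 2.1]{Banaszczyk}, the product of $\delta_{k+1}$ and the $(n-k)$-th successive
minimum of $L$ is at most $n$. Hence $L$ has $n-k$ linearly independent vectors of length at most
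$n/s\le\sqrt m$. Their inner products with the vectors spanning $E$ are integers of absolute value
less than $1/2$, and so vanish. Thus $E$ is the orthogonal complement of these $n-k$ vectors, and
(2) follows.
\end{proof}

The vectors of norm at most $m$ span a lattice of rank at most $n$ and determinant at most $m^n$.
So the directions left uncontrolled by Theorem \ref{main} come from finitely many lattices, for
given $n$ and $N$. When there are no such directions, we obtain a complete list of subalgebras.

\begin{theorem}\label{classification}
Let $L$ be a positive definite even lattice of rank $n$ whose minimum norm exceeds $m(n,N)$. For a
conformal subalgebra $U\subset V_L$, the following conditions are equivalent.

$(1)$ $U$ is strongly rational and has index at most $N$.

$(2)$ $U=V_K^G$ for a sublattice $K\subset L$ and a finite group $G\subset\Aut(V_K)$ with
$|L/K||G|\le N$.
\end{theorem}

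\begin{proof}
Assume (1), and take $W$ and $G$ from Theorem \ref{main}. Then $W$ contains the Heisenberg VOA
$M(1)$. The $M(1)$-modules $M(1)\otimes e^v$, $v\in L$, are irreducible and pairwise inequivalent.
Hence $W=\bigoplus_{v\in K}M(1)\otimes e^v$ for a subset $K\subset L$, which contains $0$ and is
closed under addition. The invariant form is nondegenerate on $W$, so $K=-K$. Thus $K$ is a
sublattice and $W=V_K$. Since $V_L$ has finite length over $W$, the group $L/K$ is finite, and the
index of $U$ is $|L/K||G|$.

Conversely, $V_K^G$ is strongly rational for every finite group $G$ by \cite{Riesen}, and its
index in $V_L$ is $|L/K||G|$.
\end{proof}

\begin{corollary}
Let $L$ be as in Theorem \ref{classification}, and let $U\subset V_L$ be a strongly rational
conformal subalgebra of index at most $N$. Then the index of $U$ is an integer. Moreover, $U$ has
a group-like fusion if and only if $U=V_K$ for a sublattice $K\subset L$.
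\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{classification}. If $U$ has a group-like
fusion, we may take $W=U$ in its proof, so $U=V_K$. The converse holds for every lattice VOA.
\end{proof}

\begin{remark}
Some condition on short vectors is necessary in both assertions. If $U$ is one of the two exotic
subalgebras in the introduction and $L'$ is any positive definite even lattice, then
$U\otimes V_{L'}$ is an exotic subalgebra with the same irrational index. The orbifold models with
group-like fusion in \cite{ALY} come from fixed-point-free isometries of lattices containing
$\sqrt2A_{p-1}$, and these lattices have vectors of norm $4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALY} T. Abe, C.H. Lam and H. Yamada, Extensions of tensor products of $\Z_p$-orbifold
models of the lattice vertex operator algebra $V_{\sqrt2A_{p-1}}$, \emph{J. Algebra} \textbf{510}
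(2018).

\bibitem{Arh1} C. Arhancet, Haagerup vertex operator algebras at central charge eight,
arXiv:2611.01618.

\bibitem{Arh2} C. Arhancet, The Haagerup center at central charge eight via conformal nets,
arXiv:2612.46596.

\bibitem{Banaszczyk} W. Banaszczyk, New bounds in some transference theorems in the geometry of
numbers, \emph{Math. Ann.} \textbf{296} (1993).

\bibitem{BNRW} P. Bruillard, S.-H. Ng, E.C. Rowell and Z. Wang, Rank-finiteness for modular
categories, \emph{J. Amer. Math. Soc.} \textbf{29} (2016).

\bibitem{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras,
arXiv:1603.05645.

\bibitem{CG} A. Coste and T. Gannon, Remarks on Galois symmetry in rational conformal field
theories, \emph{Phys. Lett. B} \textbf{323} (1994).

\bibitem{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator
superalgebra extensions, \emph{Mem. Amer. Math. Soc.} \textbf{295} (2024).

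\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate
braided fusion categories, \emph{J. Reine Angew. Math.} \textbf{677} (2013).

\bibitem{Dong} C. Dong, Vertex algebras associated with even lattices, \emph{J. Algebra}
\textbf{161} (1993).

\bibitem{DG} C. Dong and R.L. Griess, Jr., Rank one lattice type vertex operator algebras and
their automorphism groups, \emph{J. Algebra} \textbf{208} (1998).

\bibitem{DJX} C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory,
\emph{Trans. Amer. Math. Soc.} \textbf{365} (2013).

\bibitem{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and Relative Vertex
Operators}, Progr. Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold
theory and generalized Moonshine, \emph{Comm. Math. Phys.} \textbf{214} (2000).

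\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory,
\emph{Algebra Number Theory} \textbf{9} (2015).

\bibitem{DM} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.} \textbf{86}
(1997).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, Math.
Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{Gannon03} T. Gannon, Comments on nonunitary conformal field theory, \emph{Nuclear Phys.
B} \textbf{670} (2003).

\bibitem{Gannon23} T. Gannon, Exotic quantum subgroups and extensions of affine Lie algebra VOAs,
part I, arXiv:2301.07287.

\bibitem{GR} T. Gannon and B.C. Rayhaun, Classification of rational $c=1$ vertex operator algebras
and vertex operator superalgebras, arXiv:2609.00122.

\bibitem{GN} S. Gelaki and D. Nikshych, Nilpotent fusion categories, \emph{Adv. Math.}
\textbf{217} (2008).

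\bibitem{Huang} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, \emph{Commun.
Contemp. Math.} \textbf{10} (2008).

\bibitem{HKL} Y.-Z. Huang, A. Kirillov, Jr. and J. Lepowsky, Braided tensor categories and
extensions of vertex operator algebras, \emph{Comm. Math. Phys.} \textbf{337} (2015).

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the
ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.}
\textbf{171} (2002).

\bibitem{Lam} C.H. Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like
fusions, \emph{Lett. Math. Phys.} \textbf{110} (2020).

\bibitem{McRae} R. McRae, On semisimplicity of module categories for finite non-zero index vertex
operator subalgebras, \emph{Lett. Math. Phys.} \textbf{112} (2022).

\bibitem{MR} S. M\"oller and B.C. Rayhaun, Equivalence relations on vertex operator algebras, II:
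Witt equivalence and orbifolds, arXiv:2410.18166.

\bibitem{Riesen} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem{Xu} S. Xu, Classification of strongly rational vertex operator algebras with central and
effective central charge one, arXiv:2609.29489.

\bibitem{Zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer.
Math. Soc.} \textbf{9} (1996).

\end{thebibliography}

\end{document}
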